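\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\intercal}
\newcommand{\PB}{\textbf{BICLIQUE}}

\title{On the Square-Root Barrier in Dictionary Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dictionary learning, one observes noisy combinations of about $k$ out of $m$ unknown
vectors in $\RR^n$, called atoms, and must recover the atoms. The most sample-efficient
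algorithms for overcomplete dictionaries stop working at sparsity $k\approx\sqrt n$.
Polynomial-time algorithms that go further use many more samples. Is this barrier a
feature of the problem, or of our techniques?

We show that it is a feature of the problem, assuming the partite bipartite planted clique
conjecture. Consider a random dictionary with $m=n^\gamma$ atoms, for any $\gamma>1$, at any
constant signal-to-noise ratio of at least one. Exhaustive search recovers the dictionary from
$\tilde O(m)$ samples for all $k\le n^{1-\delta}$, and a polynomial-time algorithm does so for
$k\le n^{1/2-\delta}$. For $k\ge n^{1/2+\delta}$, however, no polynomial-time algorithm given
$m^2/n^{1+\eps}$ samples can find a vector with correlation $n^{-1/4+\eps}$ with even one atom.
We match this bound just above the threshold. The sample complexity of efficient learning
therefore jumps from $m$ to $m^2/n$ at sparsity $\sqrt n$.

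The lower bound persists for polynomially small noise and extends to improper learning: an
efficiently learned dictionary of any polynomial size codes fresh samples no better than the
standard basis does, as measured by $\ell_1$ norm and up to logarithmic factors.
\end{abstract}

\section{Introduction}

Sparse coding seeks to explain each point in a data set as a combination of a few vectors
from a large common list. The list is called a \emph{dictionary}, and its members are called
\emph{atoms}. \citet{OF} proposed learning the dictionary from data as a model of early vision,
and the same task is now used to extract features from neural networks \cite{Bricken}. In both
applications the dictionary is \emph{overcomplete}: it has more atoms than there are
dimensions. This paper asks how much data an efficient learner needs.

A simple calculation shows where the difficulty lies. Suppose the atoms are $m$ random unit
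vectors in $\RR^n$, and each sample is a signed sum of $k$ of them. An atom shared by two
samples contributes $\pm1$ to their inner product. The other $k^2$ pairs of atoms contribute a
fluctuation of about $k/\sqrt n$. When $k\ll\sqrt n$, one can therefore see which samples have
an atom in common, group them, and average. When $k\gg\sqrt n$, the shared atom is lost in the
fluctuation.

This calculation concerns only one statistic, and the data become no less informative as $k$
passes $\sqrt n$. For a concrete example, take $m=n^2$ and add noise carrying one percent of the
energy. Then $\tilde O(n^2)$ samples determine the dictionary whether $k=n^{0.49}$ or
$k=n^{0.51}$. It is natural to hope that a better algorithm would treat the two cases alike. Our
results say otherwise. In the first case $\tilde O(n^2)$ samples suffice for a polynomial-time
learner, while in the second case $n^{2.99}$ samples do not let it find a single atom.
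Figure~\ref{fig:summary} gives the general picture.

\begin{figure}[ht]
\centering
\begin{tabular}{l|cc}
 & $k=n^{1/2-\delta}$ & $k=n^{1/2+\delta}$\\ \hline
Suffice for exhaustive search & $\tilde O(m)$ & $\tilde O(m)$\\
Suffice in polynomial time & $\tilde O(m)$ & $m^2/n^{1-O(\delta)}$, for small $\delta$\\
Do not suffice in polynomial time & & $m^2/n^{1+\eps}$, for every $\eps>0$
\end{tabular}
\caption{Numbers of samples for learning a random dictionary at constant signal-to-noise ratio.}
\label{fig:summary}
\end{figure}

Two modeling choices deserve comment. First, our atoms are independent and uniformly random,
and so are the positions and signs of the coefficients. The lower bound thus owes nothing to
correlated atoms or adversarial supports, and it applies to every model containing this one.
Second, the samples carry Gaussian noise. Our algorithms work with or without it, but our lower
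bound needs it. The noise may be a polynomially small fraction of the signal; we do not settle
the noiseless case.

\subsection*{Results and Techniques}

Our lower bound assumes that it is hard to detect a biclique planted in an unbalanced random
bipartite graph, when each side of the biclique is smaller than the square root of its side of
the graph. We use the partite form of this conjecture, due to \citet{BB}. We do not know how to
derive it from the planted clique conjecture for ordinary graphs.

Section~\ref{sec:main} contains three main results. Theorem~\ref{thm:hard} is the lower bound.
Theorem~\ref{thm:stat} shows that $\tilde O(m)$ samples suffice without a limit on running time,
so the obstacle is computational. Theorem~\ref{thm:alg} gives two polynomial-time algorithms,
which show that the lower bound has both the location and the height of the jump right. The
latter two theorems are unconditional.

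The reduction turns the planted biclique into one atom. One side of the biclique becomes the
direction of the atom, and the other becomes the set of samples that use it. The reduction then
supplies the remaining $m-1$ atoms itself. A symmetry argument of \citet{Dughmi} shows that a
learner that finds some atom finds the hidden one with inverse-polynomial probability. An
embedding argument of the kind developed by \citet{HS} raises this to success on almost every
graph. Both steps are in Section~\ref{sec:planted}.

All three upper bounds rest on one structural lemma. If a signed average of $\tilde O(k)$
samples has length close to one, then it is close to an atom, however the samples were chosen.
An algorithm may therefore propose many sets of samples and keep those that pass this test.

\subsection*{Additional Related Work}

\citet{SWW} gave a provable polynomial-time algorithm for square dictionaries at sparsity
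$O(\sqrt n)$. \citet{AGM} and \citet{AAN} learned overcomplete incoherent dictionaries by
clustering samples according to their inner products. \citet{AGMM} reached sparsity nearly
$\sqrt n$ with $\tilde O(mk)$ samples. Our algorithm below the threshold uses the inner-product
test of \cite{AGM,AAN}. It needs fewer samples, at the price of a larger polynomial running time
and of assuming a random dictionary.

Several works pass the square-root barrier by spending more time or more data. These include
the quasipolynomial algorithm of \citet{ABGM}, the sum-of-squares algorithms of \citet{BKS} and
\citet{MSS}, and the spectral method of \citet{NW}. \citet{AV} generate candidate atoms by
weighting samples with products of inner products against a few fixed samples, and then test
the candidates. Our algorithm above the threshold uses their weights.

On the negative side, \citet{Tillmann} proved that dictionary learning is NP-hard for worst-case
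data. Lower bounds against low-degree polynomials are known for related random problems,
including overcomplete tensor decomposition \cite{Wein} and independent component analysis
\cite{AY}. \citet{MR} prove sum-of-squares and statistical query lower bounds for multiple
planted structures. We know of no earlier reduction showing a gap between the statistical and
computational sample complexity of learning a random dictionary.

Our passage from a biclique to a single atom uses standard tools from reductions to sparse
principal component analysis and submatrix detection, a line of work begun by \citet{BR}.
The conversion of bits to Gaussians follows \cite{MW,BBH}, and the spreading of a signal by
orthogonal matrices follows \cite{BBH,BB}.

\section{Preliminaries}

\subsection{Dictionaries and Samples}

Fix constants $\gamma>1$ and $\kappa\in(0,1)$. An instance is described by the following
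parameters.
\begin{itemize}
\item A dimension $n$, a number of atoms $m=\lfloor n^\gamma\rfloor$, and a number of samples $N$.
\item A \emph{sparsity} $k=n^\kappa$. We write $\rho=k/m$.
\item A \emph{signal-to-noise ratio} $\Gamma\in[1,\infty]$. We write $\sigma^2=k/(n\Gamma)$.
\end{itemize}
The dictionary $A\in\RR^{n\times m}$ has independent columns $a_1,\dots,a_m$, each uniform on the
unit sphere. The coefficient matrix $X\in\{0,\pm1\}^{m\times N}$ has independent entries, each
equal to $1$ with probability $\rho/2$ and to $-1$ with probability $\rho/2$. The noise
$W\in\RR^{n\times N}$ has independent standard Gaussian entries. These three matrices are
independent, and the learner observes
\[ Y=AX+\sigma W. \]
The columns $y_j=Ax_j+\sigma w_j$ of $Y$ are the \emph{samples}. Sample $j$ \emph{uses} atom $i$
if $X_{ij}\ne0$. Note that $\Ex\|Ax_j\|^2=k$ and $\Ex\|\sigma w_j\|^2=k/\Gamma$.

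\subsection{Algorithms and Objectives}

An algorithm \emph{recovers the dictionary} if it outputs $m$ vectors which, after a permutation
and changes of sign, are each within distance $o(1)$ of the corresponding atom. It \emph{finds an
atom with correlation $\alpha$} if it outputs a unit vector $u$ with
$\max_i|\ip{u}{a_i}|\ge\alpha$. Our upper bounds achieve the first objective, and our lower bound
rules out the second.

Logarithms are natural, and asymptotic notation may hide dependence on the fixed constants. A
quantity is \emph{negligible} if it is $n^{-\omega(1)}$. It is \emph{noticeable} if, for some
constant $C$, it is at least $n^{-C}$ for all large $n$. An event holds \emph{with high
probability} if its probability is $1-o(1)$. As usual, we describe reductions over the reals.
A learner reads polynomially many bits of each entry, and carrying out the reduction at a larger
polynomial precision changes probabilities negligibly; see \cite{MW}.

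\subsection{Random Dictionaries}

We use concentration of measure on a product of spheres \cite{Ledoux} in the following form.
There are absolute constants $C_0,c_0>0$ such that, for every fixed $z\in\RR^m$ and $\eta>0$,
\begin{equation}\label{eq:norm}
\Pr\big[\,\big|\|Az\|-\|z\|\big|>\eta\|z\|\,\big]\le C_0e^{-c_0n\eta^2}.
\end{equation}
The next proposition collects routine estimates. Its proof is in Appendix~\ref{app:prelim}.

\begin{prop}\label{prop:basic}
Let $N$ be polynomially bounded, let $t$ be a constant, and let $\zeta=\sqrt{k/n}\,\log n$. The
following hold except with negligible probability.
\begin{enumerate}
\item[(a)] Each sample uses $(1+o(1))k$ atoms. For $1\le r\le t+1$, any $r$ distinct samples
have at most $2m\rho^r+\log^2n$ atoms in common. Any two atoms are used together by at most
$2N\rho^2+\log^2n$ samples.
\item[(b)] $|\ip{a_i}{y_j}-X_{ij}|\le\zeta$ for all $i,j$, and
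$|\ip{a_i}{a_{i'}}|\le\log n/\sqrt n$ for all $i\ne i'$.
\item[(c)] $\|y_j\|^2=(1+o(1))(k+k/\Gamma)$ for all $j$, and
$|\ip{y_j}{y_{j'}}-\ip{x_j}{x_{j'}}|=O(k\log n/\sqrt n)$ for all $j\ne j'$.
\item[(d)] The operator norm of $\rho AA^\T-\frac kn I$ is $O\big(\frac kn\sqrt{n/m}\big)$.
\end{enumerate}
\end{prop}

\section{Planting Bicliques and Atoms}\label{sec:planted}

\subsection{The Planted Biclique Problem}

We identify a bipartite graph with its biadjacency matrix.

\begin{definition}[The Planted Biclique Problem \PB$(K,P,d,L)$]
The input is a binary matrix with $d$ columns and $KP$ rows, the rows being divided into $K$
known parts of size $P$. The task is to decide which of the following distributions produced it.
\begin{itemize}
\item \emph{Null:} the entries are independent fair bits.
\item \emph{Planted:} draw a null matrix. Form $S$ by choosing one uniformly random row from each
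part, and let $T$ be a uniformly random set of $L$ columns. Set every entry in $S\times T$ to $1$.
\end{itemize}
\end{definition}

\begin{assumption}\label{ass}
If $KP$ and $d$ are polynomially related, $K=o(\sqrt{KP})$, and $L=o(\sqrt d)$, then no
probabilistic polynomial-time algorithm solves \PB$(K,P,d,L)$ with error probability $o(1)$
under both distributions.
\end{assumption}

This is the $k$-part bipartite planted clique conjecture of \citet{BB}, who support it with
low-degree and statistical query lower bounds. \citet{FGRVX} had earlier proved statistical query
lower bounds for planted bicliques.

\subsection{From Rare Success to Typical Success}

Our reduction will produce a test that seldom accepts. Repeating such a test is not enough,
since its successes might be confined to a few inputs. Following \citet{HS}, we first hide the
input at a random position in a slightly larger matrix. We include the proof because we need the
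partite bipartite case.

\begin{lemma}\label{lem:boost}
Let $K,P',L$ be polynomially bounded in $n$, and suppose that $P=\lfloor P'/\log^2n\rfloor\ge1$
and $d=\lfloor n/\log^2n\rfloor\ge L$. Suppose a polynomial-time test for \PB$(K,P',n,L)$ accepts
with noticeable probability in the planted case and with negligible probability in the null
case. Then \PB$(K,P,d,L)$ can be solved in polynomial time with error probability $o(1)$.
\end{lemma}
\begin{proof}
Given the smaller matrix $G$, choose a uniformly random injection of its columns into $n$
columns. For each part, choose a uniformly random injection of its $P$ rows into $P'$ rows. Call
this family of injections $\iota$. Copy $G$ along $\iota$, fill the other entries with fair bits,
and run the test on the resulting matrix $H$. A null $G$ gives a null $H$, and a planted $G$
gives a planted $H$.

Consider the planted case. Let $\mathcal E$ be the event that the test accepts, and let
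$p=\Pr[\mathcal E]\ge n^{-C}$. Let $(S,T)$ and $(S',T')$ be the planted sets of $G$ and $H$. The
same experiment can be sampled in reverse. First draw $(H,S',T')$ and run the test. Then draw
$(S,T)$ independently, draw $\iota$ uniformly subject to mapping $S$ to $S'$ and $T$ to $T'$,
and read $G$ from $H$.

Fix $(S',T')$, and call the entries of $H$ outside $S'\times T'$ \emph{free}. Let $\nu$ be their
distribution given $\mathcal E$, and let $\Delta$ be the Kullback--Leibler divergence of $\nu$
from the uniform distribution. Conditioning on $\mathcal E$ increases probabilities by a factor
of at most $1/p$. By the chain rule, the average of $\Delta$ over $(S',T')$, given $\mathcal E$,
is therefore at most $\log(1/p)$.

Order the free entries. Let $\Delta_e\ge0$ be $\log2$ minus the entropy under $\nu$ of entry $e$
given all earlier entries, so that $\Delta=\sum_e\Delta_e$. Since conditioning reduces entropy,
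the marginal of $\nu$ on a set $J$ has divergence at most $\sum_{e\in J}\Delta_e$ from uniform. A
free entry has its row outside $S'$ or its column outside $T'$. It thus lies in the image of
$\iota$ with probability at most
\[ \max\left(\frac{P-1}{P'-1},\frac{d-L}{n-L}\right)\le\frac1{\log^2n}. \]
Given the planted sets, $\iota$ is independent of $H$ and $\mathcal E$. Also, $(S,T)$ remains
uniform given $\mathcal E$. By convexity, the divergence of the law of $G$ given $\mathcal E$
from the law of $G$ is at most $\log(1/p)/\log^2n=o(1)$. By Pinsker's inequality, the two laws
have total variation distance $o(1)$.

Let $\mathcal B$ be the set of matrices $G$ with $\Pr[\mathcal E\mid G]<p/2$. Then
$\Pr[\mathcal B\mid\mathcal E]\le\Pr[\mathcal B]/2$, which forces $\Pr[\mathcal B]=o(1)$. Now
repeat the experiment $n^{C+1}$ times on the same $G$, and accept if any run accepts. A planted
$G\notin\mathcal B$ is accepted with probability at least $1-e^{-n/2}$. A null input is accepted
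with negligible probability, by the union bound.
\end{proof}

\subsection{From One Atom to a Dictionary}

\begin{definition}[The One-Atom Problem]
Let $a$ be a uniformly random unit vector in $\RR^n$, and let $\xi\in\{0,\pm1\}^N$ be an
independent vector distributed as a row of $X$. Given $a\xi^\T+\sigma W$, output a unit vector
$u$ with $|\ip ua|\ge\alpha$.
\end{definition}

The next lemma applies to atoms the argument that \citet{Dughmi} gave for multiple planted
cliques.

\begin{lemma}\label{lem:sym}
If a polynomial-time algorithm finds an atom with correlation $\alpha$ with probability $p$,
then a polynomial-time algorithm solves the one-atom problem with probability at least $p/m$.
\end{lemma}
\begin{proof}
Write $(a_1,\xi_1)$ for the hidden pair. Draw independent copies $(a_i,\xi_i)$ for
$i=2,\dots,m$, and add $\sum_{i\ge2}a_i\xi_i^\T$ to the input. The result is distributed exactly
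as $Y$. Permuting the $m$ pairs changes neither their joint distribution nor the matrix $Y$. If
$u$ is the learner's output, the $m$ events $|\ip u{a_i}|\ge\alpha$ therefore have equal
probabilities. These probabilities sum to at least $p$.
\end{proof}

\section{The Square-Root Threshold}\label{sec:main}

We now state our results. In the first, $\Gamma$ and $N$ are polynomial-time computable functions
of $n$.

\begin{theorem}\label{thm:hard}
Fix $\eps>0$, and suppose that
\[ 1\le\Gamma\le\frac{k}{n^{1/2+\eps}}\qquad\text{and}\qquad
   m\le N\le\frac{m^2}{\Gamma^2n^{1+\eps}}. \]
Under Assumption~\ref{ass}, no polynomial-time algorithm finds an atom with correlation
$n^{-1/4+\eps}$ with noticeable probability.
\end{theorem}

\begin{theorem}\label{thm:stat}
For every $\kappa\in(0,1)$ and $\Gamma\ge1$, exhaustive search recovers the dictionary from
$\lceil m\log^4n\rceil$ samples with high probability.
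\end{theorem}

\begin{theorem}\label{thm:alg}
Let $c=\min(1,\gamma-1)/16$, and let $t$ be the least odd integer greater than $\gamma/c$. For
every $\Gamma\ge1$, a polynomial-time algorithm recovers the dictionary with high probability
from
\begin{enumerate}
\item[(a)] $O(m\log^4n)$ samples, if $\kappa<\frac12$;
\item[(b)] $O(m^2n^{-1+2(t+1)\delta})$ samples, if $\kappa=\frac12+\delta$ with $0<\delta\le c$.
\end{enumerate}
\end{theorem}

Since $t$ depends only on $\gamma$, the exponents in Theorems~\ref{thm:hard}
and~\ref{thm:alg}(b) meet as $\delta\to0$ when $\Gamma$ is constant. The correlation in
Theorem~\ref{thm:hard} is tight in the same limit, because a normalized sample has correlation
$\Theta(k^{-1/2})$ with the atoms it uses.

The lower bound also covers learners that seek a good code instead of the true atoms. For
$\Gamma\ge4$, the true dictionary approximates a fresh sample $y$ to within $\|y\|/2$ using
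coefficients of $\ell_1$ norm $O(k)$. The standard basis represents $y$ with coefficients of
$\ell_1$ norm $O(\sqrt{kn})$, and requires no learning.

\begin{corollary}\label{cor:improper}
Under the hypotheses of Theorem~\ref{thm:hard}, no polynomial-time algorithm outputs a matrix $D$
with unit columns such that, with noticeable probability, a fresh sample $y$ admits a vector $z$
with
\[ \|y-Dz\|\le\|y\|/2\qquad\text{and}\qquad\|z\|_1\le\sqrt{kn}/\log^3n. \]
\end{corollary}
\begin{proof}
Suppose Proposition~\ref{prop:basic}(d) holds and every column $u$ of $D$ has
$\max_i|\ip u{a_i}|\le\sqrt{k/n}$. Then $\ip uy$ is a Gaussian plus a sum of independent centered
terms bounded by $\sqrt{k/n}$, and its variance is $O(k/n)$. By Bernstein's inequality, all
columns satisfy $|\ip uy|\le\sqrt{k/n}\log^2n$ except with negligible probability. The bound on
$\|z\|_1$ then gives $\ip y{Dz}\le k/\log n$, whereas the approximation requires
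$\ip y{Dz}\ge\|y\|^2/2=\Omega(k)$.

Hence, with noticeable probability, some column has correlation more than
$\sqrt{k/n}\ge n^{-1/4+\eps/2}$ with an atom. Outputting a random column contradicts
Theorem~\ref{thm:hard}, applied with $\eps/2$.
\end{proof}

The theorems follow from three lemmas. The first, combined with Lemma~\ref{lem:sym}, is
Theorem~\ref{thm:hard}.

\begin{lemma}\label{lem:one}
Under the hypotheses of Theorem~\ref{thm:hard}, no polynomial-time algorithm solves the one-atom
problem for $\alpha=n^{-1/4+\eps}$ with noticeable probability.
\end{lemma}

For the upper bounds, set
\[ N_0=\lceil m\log^4n\rceil,\qquad s=\lceil\rho N_0/2\rceil,\qquad \eta=1/\log n. \]
We call the first $N_0$ samples the \emph{main batch}. A \emph{selection} is a vector
$e\in\{0,\pm1\}^{N_0}$ with exactly $s$ nonzero entries. Its \emph{mean} is
$\frac1s\sum_je_jy_j$, and it is \emph{coherent} if its mean has length at least $1-\eta$. It
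\emph{agrees with atom $i$} if $e_j=X_{ij}$ whenever $e_j\ne0$.

\begin{lemma}\label{lem:coherent}
With high probability, the following hold. Every atom is used by at least $s$ samples of the main
batch. Every selection that agrees with an atom is coherent. The mean of every coherent
selection is within $O(\sqrt\eta)$ of $\pm a_i$ for some $i$.
\end{lemma}

\begin{lemma}\label{lem:scores}
In either case of Theorem~\ref{thm:alg}, and with the number of samples stated there, a
polynomial-time algorithm outputs a list of vectors in $\RR^{N_0}$ with the following property.
With high probability, for every atom $i$ the list contains a vector $f$ with
$|f_j-X_{ij}|<\frac12$ for all $j\le N_0$.
\end{lemma}

To deduce Theorem~\ref{thm:stat}, list the means of all coherent selections. Each is close to an
atom up to sign. Every atom is represented, since by Proposition~\ref{prop:basic}(b) the mean of
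a selection agreeing with atom $i$ has inner product at least $1-\zeta$ with $a_i$. The atoms
are nearly orthogonal, so a maximal sublist whose pairwise inner products are at most $\frac12$
in absolute value has exactly one vector for each atom.

To deduce Theorem~\ref{thm:alg}, form one selection from each vector $f$ of
Lemma~\ref{lem:scores}, by taking the signs of its $s$ entries of largest magnitude. Every atom
agrees with one of these selections. Discard those that are not coherent, and finish in the same
way.

\subsection{Proof of Lemma~\ref{lem:one}}

Suppose an algorithm solves the one-atom problem with noticeable probability $p$. We may assume
that on every input it halts in polynomial time and outputs a unit vector. We build a test to
which Lemma~\ref{lem:boost} applies.

Let $R=\rho N$ be the expected number of nonzero entries of $\xi$. Note that $R\ge k\ge\sqrt n$
and $N\ge n$. Set
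\[ \beta=\eps/8,\qquad K=\lfloor n^{-\beta}\min(R,\sqrt N)\rfloor,\qquad
   L=\lfloor n^{1/2-\beta}\rfloor. \]
Let $\ell$ be the power of two in $[3R/K,6R/K)$, let $q=\lfloor N/(K\ell)\rfloor$, and let
$P'=q\ell$. Since $N/(K\ell)>m/(6k)=n^{\Omega(1)}$, we have $N/2\le KP'\le N$. The smaller instance
in Lemma~\ref{lem:boost} thus has $\Theta(N/\log^2n)$ rows and $\Theta(n/\log^2n)$ columns, and
its parameters satisfy the conditions of Assumption~\ref{ass}.

\begin{prop}\label{prop:gauss}
Let $\tau=1/(2\sqrt2\log n)$. An instance of \PB$(K,P',n,L)$ can be mapped in polynomial time to
two real matrices $Z_1,Z_2$ of the same shape, with the following distributions. In the null
case they are independent standard Gaussian matrices. In the planted case, given $(S,T)$, they
are within negligible total variation distance of two independent copies of
$\tau\one_S\one_T^\T$ plus a standard Gaussian matrix.
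\end{prop}
\begin{proof}
Let $\phi$ be the standard Gaussian density. Let $\phi_1$ be the density of
$\mathcal N(\sqrt2\tau,1)$ conditioned on $[-\log n,\log n]$. The conditioning removes negligible
mass, and $\phi_1\le(1+o(1))e^{1/2}\phi\le2\phi$. Thus $\phi_0=2\phi-\phi_1$ is a density, and both
$\phi_0$ and $\phi_1$ can be sampled by rejection from $\phi$.

Replace each entry $b$ by an independent draw from $\phi_b$, obtaining a matrix $Z$. A fair bit
becomes exactly a standard Gaussian, and a planted entry becomes a draw from $\phi_1$. Output
$(Z+Z')/\sqrt2$ and $(Z-Z')/\sqrt2$, where $Z'$ is a fresh standard Gaussian matrix.
\end{proof}

\begin{prop}\label{prop:strength}
The quantity $\theta=\tau\sqrt{L/\ell}$ is at least $1/\sigma$ for all large $n$.
\end{prop}
\begin{proof}
We have $\theta^2\ge\tau^2LK/(6R)$ and $1/\sigma^2=n\Gamma/k$. If $R\le\sqrt N$, then
$\theta^2=\Omega(\tau^2n^{1/2-2\beta})$, while $n\Gamma/k\le n^{1/2-\eps}$. If $R>\sqrt N$, we use
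$R/\sqrt N=\rho\sqrt N\le k/(\Gamma n^{(1+\eps)/2})$ to get
\[ \theta^2=\Omega\big(\tau^2n^{\eps/2-2\beta}\big)\cdot\frac{n\Gamma}{k}. \]
Both cases follow, since $2\beta=\eps/4$.
\end{proof}

The test computes $Z_1$ and $Z_2$ and proceeds as follows.
\begin{enumerate}
\item Draw $r$ from the binomial distribution with parameters $N$ and $\rho$, and reject if
$r>2R$. Otherwise write $r=\ell_1+\dots+\ell_K$ with integers $0\le\ell_i\le\ell$. This is possible
because $K\ell\ge3R$.
\item Divide each part of $Z_1$ into $q$ blocks of $\ell$ rows. Multiply each block of part $i$ on
the left by the first $\ell_i$ rows of the orthogonal Hadamard matrix of order $\ell$, whose
entries are $\pm\ell^{-1/2}$. This leaves $qr\le N$ rows.
\item Append standard Gaussian rows until there are $N$. Permute the rows uniformly, and multiply
them by independent random signs. Call the result $Z_3$.
\item Draw a Haar-random orthogonal matrix $Q$ of order $n$ and a standard Gaussian matrix $W'$.
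Run the one-atom algorithm on
\[ \theta^{-1}QZ_3^\T+\sqrt{\sigma^2-\theta^{-2}}\;W', \]
and let $u$ be its output.
\item Accept if some entry of $Z_2Q^\T u$ has absolute value at least $\log n$.
\end{enumerate}

In the null case, $Z_2$ is independent of $Q^\T u$. The entries examined in step 5 are standard
Gaussians, so the test accepts with negligible probability.

Now consider the planted case. At negligible cost we assume that $Z_1,Z_2$ have the ideal
distribution of Proposition~\ref{prop:gauss}, and we ignore the event $r>2R$. Fix $(S,T)$. The
matrices in step 2 have orthonormal rows, so the noise remains standard Gaussian. In part $i$,
exactly one block contains a planted row, and it contains only one. That block produces $\ell_i$
rows with mean $\pm\tau\ell^{-1/2}\one_T^\T$, and all other rows have mean zero. Step 3 places
these $r$ rows at uniformly random positions, with uniformly random signs. Since $r$ is binomial,
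\[ Z_3=\theta\,\xi\,(\one_T/\sqrt L)^\T+\text{standard Gaussian noise}, \]
where $\xi$ is distributed as a row of $X$ and is independent of the noise. The input in step 4
is therefore an instance of the one-atom problem, with $a=Q\one_T/\sqrt L$.

With probability $p$, the output satisfies $|\ip{Q^\T u}{\one_T}|\ge\sqrt L\,n^{-1/4+\eps}$. The
noise in $Z_2$ is independent of $Q^\T u$. On this event, an entry of $Z_2Q^\T u$ indexed by $S$
is a Gaussian of variance one whose mean has magnitude at least
$\tau\sqrt L\,n^{-1/4+\eps}\ge\log n$. The test thus accepts with probability at least $p/2$,
less a negligible amount. Lemma~\ref{lem:boost} now contradicts Assumption~\ref{ass}. \qed

\subsection{Proof of Lemma~\ref{lem:coherent}}

In this subsection $X$, $Y$ and $W$ refer to the main batch. The first claim follows from the
Chernoff bound. For the second, if $e$ agrees with atom $i$, then
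Proposition~\ref{prop:basic}(b) shows that its mean has inner product at least
$1-\zeta\ge1-\eta$ with $a_i$.

For the third claim, write $Ye=Az+\sigma We$ with $z=Xe$. We will show that $z$ can be long only
if a single coordinate dominates it. The number of selections is at most
$(2N_0)^s=e^{O(s\log n)}$, and $s=\Theta(k\log^4n)$ is polynomially smaller than $n$. Call a
coordinate of $z$ \emph{light} if its magnitude is at most $h=s/\log^2n$, and \emph{heavy}
otherwise.

\begin{prop}\label{prop:light}
With high probability, for every selection the squares of the light coordinates sum to
$O(\eta s^2)$.
\end{prop}
\begin{proof}
Fix $e$. The coordinates $z_i$ are independent. Each is a sum of $s$ independent centered
variables bounded by one, and has variance $v=s\rho$. Note that $h/v=n^{\Omega(1)}$. Let
$U_i=z_i^2$ if $z_i$ is light, and $U_i=0$ otherwise. For $0<u\le h^2$, Bernstein's inequality gives
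\[ \Pr[U_i\ge u]\le2\exp\left(-\frac{u}{2v+\sqrt u}\right)\le2\exp\left(-\frac u{3h}\right). \]
Set $\lambda=1/(12h)$. The second bound gives $\Ex e^{2\lambda U_i}=O(1)$, and the first gives
$\Pr[U_i>h]\le\exp(-n^{\Omega(1)})$. When $U_i\le h$ we have $e^{\lambda U_i}\le1+2\lambda U_i$.
Applying the Cauchy--Schwarz inequality on the event $U_i>h$, we obtain
\[ \Ex e^{\lambda U_i}\le1+2\lambda v+\exp(-n^{\Omega(1)})\le e^{3\lambda v}. \]
Since $mv=sk$, Markov's inequality gives $\sum_iU_i\le3sk+12Chs\log n$ except with probability
$e^{-Cs\log n}$. A large constant $C$ permits a union bound over selections, and both terms are
$O(\eta s^2)$.
\end{proof}

\begin{prop}\label{prop:heavy}
With high probability, for every selection the magnitudes of the heavy coordinates sum to at
most $(1+\eta)s$.
\end{prop}
\begin{proof}
Let $V_i$ be the set of selected samples that use atom $i$, so that $|z_i|\le|V_i|$. By
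Proposition~\ref{prop:basic}(a), two such sets share at most
$4\rho s+\log^2n=s\,n^{-\Omega(1)}$ samples. For any set $J$ of at most $3\log^2n$ atoms,
inclusion--exclusion gives
\[ \sum_{i\in J}|V_i|\le s+|J|^2s\,n^{-\Omega(1)}\le(1+\eta)s. \]
A set of $\lceil2\log^2n\rceil$ heavy coordinates would violate this bound. There are thus fewer
than that, and we may take $J$ to be all of them.
\end{proof}

Let $z^{-i}$ denote $z$ with coordinate $i$ set to zero. The dictionary is independent of $X$. We
may therefore apply \eqref{eq:norm}, and take a union bound, over the $e^{O(s\log n)}$ vectors of
the form $z$ or $z^{-i}$. The same union bound applies to the Gaussian vectors $We$. With high
probability, for all $e$ and $i$,
\[ \|Az\|\le(1+\eta)\|z\|,\qquad\|Az^{-i}\|\le2\|z^{-i}\|,\qquad
   \|\sigma We\|\le2\sigma\sqrt{sn}\le2\sqrt{ks}\le\eta s. \]

Now let $e$ be coherent, so that $\|z\|\ge(1-O(\eta))s$. Let $z_i$ be a coordinate of largest
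magnitude, and write $|z_i|=\mu s$ with $\mu\le1$. Propositions~\ref{prop:light}
and~\ref{prop:heavy} give $\|z\|^2\le(\mu+O(\eta))s^2$. It follows that $\mu\ge1-O(\eta)$, and that
\[ \|z^{-i}\|^2\le(\mu-\mu^2+O(\eta))s^2=O(\eta s^2). \]
Hence the mean $(z_ia_i+Az^{-i}+\sigma We)/s$ is within $O(\sqrt\eta)$ of $\pm a_i$. \qed

\subsection{Proof of Lemma~\ref{lem:scores}}

Draw a second batch of $N_0$ samples. A \emph{seed} is a tuple $(b_1,\dots,b_t)$ of distinct
samples from this batch, each multiplied by a sign. The algorithm outputs one vector $f$ for each
of the at most $(2N_0)^t$ seeds.

With high probability, every atom is used by at least $t$ samples of the second batch. The
\emph{seed of atom $i$} consists of the first $t$ such samples, signed so that $a_i$ has
coefficient $1$ in each. This choice depends only on the coefficients of atom $i$, so the
coefficients of the other atoms keep their original independent distribution. It suffices to
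show that the seed of atom $i$ produces the required vector $f$.

\subsubsection*{Below the Threshold}

Let $\kappa<\frac12$, and define $f_j$ to be the median of $\ip{b_1}{y_j},\dots,\ip{b_t}{y_j}$. By
Proposition~\ref{prop:basic}(c), we have $\ip{b_l}{y_j}=X_{ij}+o(1)$ unless $b_l$ and $y_j$ share
an atom other than $i$. Fix the coefficients of $y_j$, at most $2k$ of which are nonzero. These
$t$ exceptional events are then independent, and each has probability at most
$2k\rho=O(n^{1-\gamma})$. A majority of them occur with probability
$O(n^{-(\gamma-1)t/2})=O(n^{-8\gamma})$. A union bound over the $mN_0$ pairs $(i,j)$ completes
this case.

\subsubsection*{Above the Threshold}

Let $\kappa=\frac12+\delta$ with $0<\delta\le c$, and write $\Lambda=k^2/n=n^{2\delta}$. Draw a third
batch of
\[ N_1=\lceil\rho^{-2}\Lambda^{t+2}\rceil=O\big(m^2n^{-1+2(t+1)\delta}\big) \]
samples. Writing $b_0=y_j$, define
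\[ f_j=\frac1{\rho N_1}\sum_{y\text{ in the third batch}}\ \prod_{l=0}^t\ip{b_l}{y}. \]
The main step is the following proposition, which we prove in Appendix~\ref{app:moment}.

\begin{prop}\label{prop:moment}
With high probability over the dictionary and the first two batches, the following holds for all
$i$ and $j$. If $(b_1,\dots,b_t)$ is the seed of atom $i$, $b_0=y_j$, and $y$ is a fresh sample,
then
\[ \Ex_y\prod_{l=0}^t\ip{b_l}{y}=\rho\,(X_{ij}+o(1)). \]
\end{prop}

It remains to bound the sampling error. Condition on the dictionary and the first two batches.
By Proposition~\ref{prop:basic}(b), each $\ip{b_l}y$ is a Gaussian plus a sum of independent
centered terms bounded by $2$. By parts (c) and (d), its variance is
$b_l^\T(\rho AA^\T+\sigma^2I)b_l=O(\Lambda)$. Since $\Lambda\ge1$, Bernstein's inequality shows
that its $L^p$ norm is $O(\sqrt\Lambda)$ for every constant $p$. By H\"older's inequality, the
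product of the $t+1$ factors has $L^p$ norm $O(\Lambda^{(t+1)/2})$. For every constant $p\ge2$,
the Marcinkiewicz--Zygmund inequality now gives
\[ \Ex|f_j-\Ex f_j|^p=O\left(\left(\frac{\Lambda^{t+1}}{\rho^2N_1}\right)^{p/2}\right)
   =O(n^{-\delta p}). \]
Take $p>3\gamma/\delta$. Markov's inequality and a union bound show that, with high probability,
$|f_j-\Ex f_j|\le\frac14$ for all pairs $(i,j)$. Together with Proposition~\ref{prop:moment}, this
proves the lemma. \qed

\section{Conclusion}

Three questions remain. The first is the exponent away from the threshold. At constant
signal-to-noise ratio, our lower bound stays at $m^2/n$ for all $k>\sqrt n$, while our upper bound
grows with $k$ and covers only an interval above the threshold. We expect the true sample
complexity to keep growing.

The second is the noiseless problem. Our reduction knows all atoms but one, so it has only the
noise in which to hide the last. Removing the noise, like improving the exponent, seems to call
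for a reduction in which the unknown atoms hide one another.

The third is whether the planted clique conjecture for ordinary graphs suffices. The gap we prove
appears only when the samples far outnumber the dimensions, and this is why our reduction starts
from an unbalanced graph.

\appendix

\section{Proof of Proposition~\ref{prop:moment}}\label{app:moment}

Assume that Proposition~\ref{prop:basic} holds for the first two batches together. We expand the
expectation in joint cumulants. We first show that the cumulant of all $t+1$ factors gives the
claimed value, and then that the remaining terms are $o(\rho)$.

A single coefficient has odd moments zero and even moments $\rho$. Its cumulant $c_r$ of even
order $r$ is therefore $\rho+O(\rho^2)$, with $c_2=\rho$, and its odd cumulants vanish. The
moment--cumulant formula gives
\begin{equation}\label{eq:cumulant}
\Ex_y\prod_{l=0}^t\ip{b_l}y=\sum_\pi\prod_{B\in\pi}C_B,
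\end{equation}
where $\pi$ ranges over the partitions of $\{0,\dots,t\}$ into blocks of even size, and
\[ C_{\{l,l'\}}=b_l^\T(\rho AA^\T+\sigma^2I)b_{l'},\qquad
   C_B=c_{|B|}\sum_{g=1}^m\prod_{l\in B}\ip{b_l}{a_g}\quad\text{for }|B|\ge4. \]
We will use that $\zeta=n^{-1/4+\delta/2}\log n$, that $\rho\le\zeta\le n^{-1/8}$, and that
$t>\gamma/c\ge16\gamma$.

\subsection{Step 1}

Consider $B=\{0,\dots,t\}$. Atom $i$ contributes $(X_{ij}+O(\zeta))(1+O(\zeta))^t=X_{ij}+o(1)$ to
the sum over $g$.

Except with probability $m^2\rho^t=o(1)$, no atom's seed has a second atom common to all $t$ of its
members. Each atom $g\ne i$ is then used by some number $r\le t$ of the samples $b_0,\dots,b_t$,
and it contributes $O(\zeta^{t+1-r})$. By Proposition~\ref{prop:basic}(a), these atoms together
contribute
\[ O\left(\sum_{r=0}^t(m\rho^r+\log^2n)\,\zeta^{t+1-r}\right)
   =O(m\zeta^{t+1}+\zeta\log^2n)=o(1). \]
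Hence $C_{\{0,\dots,t\}}=\rho(X_{ij}+o(1))$.

\subsection{Step 2}

\begin{prop}\label{prop:block}
Every block $B$ of even size satisfies $|C_B|=O(n^{-c|B|}+\rho\log^2n)$.
\end{prop}
\begin{proof}
For $|B|\ge4$, we again classify atoms by how many samples of $B$ use them. This gives
\[ |C_B|=O\left(\rho\sum_{r=0}^{|B|}(m\rho^r+\log^2n)\,\zeta^{|B|-r}\right)
   =O(k\zeta^{|B|}+\rho\log^2n). \]
Since $|B|\ge4$ and $\delta\le c\le1/16$, the exponent of $n$ in $k\zeta^{|B|}$ is
\[ \tfrac12+\delta-|B|\left(\tfrac14-\tfrac\delta2\right)
   \le-|B|\left(\tfrac18-\tfrac{3\delta}4\right)\le-\tfrac5{64}|B|<-c|B|. \]

For $B=\{l,l'\}$, parts (a) and (c) of Proposition~\ref{prop:basic} give
$|\ip{b_l}{b_{l'}}|=O(k\rho+k\log^2n/\sqrt n)$. Using part (d), $\sigma^2\le k/n$, and
$\rho\le\sqrt{n/m}$, we get
\[ |C_B|=O\left(\frac kn|\ip{b_l}{b_{l'}}|+\frac{k^2}n\sqrt{\frac nm}\right)
   =O\left(n^{2\delta}\left(\frac{\log^2n}{\sqrt n}+\sqrt{\frac nm}\right)\right)
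   =O(n^{2\delta-8c}\log^2n)=O(n^{-2c}).\qedhere \]
\end{proof}

Now take a partition with at least two blocks, and multiply out the bounds of
Proposition~\ref{prop:block}. One term is $O(n^{-c(t+1)})$, which is $o(\rho)$ because
$ct>\gamma$. Every other term contains a factor $O(\rho\log^2n)$ and at least one further factor,
and all factors are $n^{-\Omega(1)}$. Each such partition therefore contributes $o(\rho)$
to \eqref{eq:cumulant}. The number of partitions is constant, so the proof is complete. \qed

\section{Omitted Preliminaries}\label{app:prelim}

We first justify \eqref{eq:norm}. A $1$-Lipschitz function on a product of unit spheres in
$\RR^n$, with the Euclidean product metric, deviates from its mean by more than $\eta$ with
probability at most $2e^{-\Omega(n\eta^2)}$ \cite{Ledoux}. The function $A\mapsto\|Az\|$ is
$\|z\|$-Lipschitz, so its variance is $O(\|z\|^2/n)$. Its second moment is $\|z\|^2$, so its mean
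is $(1-O(1/n))\|z\|$. This gives \eqref{eq:norm}.

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
In each part we take a union bound over polynomially many events of negligible probability.

The counts in (a) are binomial, with means $k$, $m\rho^r$ and $N\rho^2$. The claims follow from
the Chernoff bound.

For (b), a uniform unit vector $a$ satisfies $\Ex e^{\ip ua}\le e^{\|u\|^2/(2n)}$ for every $u$.
Condition on $a_i$, and on a value of $x_j$ with at most $2k$ nonzero entries. Then
$\ip{a_i}{y_j}-X_{ij}$ is sub-Gaussian with variance parameter at most $2k/n+\sigma^2\le3k/n$.
Likewise, $\ip{a_i}{a_{i'}}$ is sub-Gaussian with variance parameter $1/n$.

For (c), apply \eqref{eq:norm} with $\eta=\log n/\sqrt n$ to $x_j$ and to $x_j\pm x_{j'}$. By
polarization, $\ip{Ax_j}{Ax_{j'}}=\ip{x_j}{x_{j'}}+O(k\log n/\sqrt n)$. We also have
$\|\sigma w_j\|^2=(1+o(1))k/\Gamma$. Each remaining term is the inner product of some $\sigma w_j$
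with an independent vector of length $O(\sqrt k)$. It is thus conditionally Gaussian, with
standard deviation $O(k/\sqrt n)$.

For (d), the vectors $\sqrt n\,a_i$ are independent and isotropic, with sub-Gaussian norm $O(1)$.
For $m\ge n$ such vectors, the empirical covariance $\frac nmAA^\T$ is within $O(\sqrt{n/m})$ of
the identity in operator norm, except with probability $2e^{-n}$
\cite[Theorem~4.6.1]{Vershynin}. Multiplying by $k/n$ gives the claim.
\end{proof}

\end{document}
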